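\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\var}{\operatorname{var}}

\title{Equivalent kernels and optimal penalties for smoothing splines\\ with a rough varying smoothing parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A smoothing spline with a spatially varying penalty is known to behave like a kernel estimator when the penalty function and the design density are smooth and the bandwidth is not too small. This paper removes these restrictions. A finite-sample bound, valid for arbitrary designs and measurable penalty functions, controls the distance between the spline weights and their equivalent kernel by a local discrepancy. It leads to a necessary and sufficient condition for Silverman's kernel to be the limit. It also gives the expansion of the estimator into a bias term and a kernel term at Lebesgue points, for errors with finite variance and all bandwidths $h\to0$ with $nh\to\infty$. For random designs the error in the stochastic term has exact order $(nh)^{-1}$, at the boundary as well as in the interior. Finally, the smallest risk attainable by any penalty function is determined, including its constant.
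\end{abstract}

\section{Introduction}

Much of what is known about the local behaviour of smoothing splines comes from comparing them with kernel estimators. Consider observations
$$y_i=f_0(t_i)+\sigma(t_i)\epsilon_i\quad(i=1,\ldots,n),$$
with design points $t_i\in[0,1]$ and independent errors $\epsilon_i$ drawn from one distribution with mean zero and variance one. The adaptive smoothing spline $\hat f$ minimizes
\begin{equation}\label{obj}
\frac1n\sum_{i=1}^n\sigma^{-2}(t_i)\{y_i-f(t_i)\}^2+\lambda\int_0^1\rho(t)\{f^{(m)}(t)\}^2dt .
\end{equation}
The penalty function $\rho$ lets the amount of smoothing change with location (Wahba, 1995; Pintore et al., 2006; Storlie et al., 2010). Throughout, $h=\lambda^{1/(2m)}\le1$ is the bandwidth, and $D_n$ is the Kolmogorov distance between the empirical distribution of the design and a distribution with density $q$.

Equivalent kernels for $\rho\equiv1$ go back to Silverman (1984), Messer (1991) and Nychka (1995), and Abramovich \& Grinshtein (1999) derived them for smooth $\rho$. The closest work to ours is Wang et al.\ (2013). Their Theorem 2 writes $\hat f(t)-f_0(t)$, at an interior point, as an explicit bias plus a kernel average of the errors. It requires $m+1$ continuous derivatives of $\rho$, $q$ and $\sigma$, and four moments. Its remainder contains $D_nn^{-1/2}h^{-2m-1}$, which is negligible beside the standard deviation $(nh)^{-1/2}$ only if $D_n=o(h^{2m+1/2})$. For a random design this excludes the optimal order $h\asymp n^{-1/(4m+1)}$ and all smaller bandwidths.

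More is known for a constant penalty. Eggermont \& LaRiccia (2006) allow a measurable design density bounded away from zero and infinity. They bound the error in the stochastic term uniformly by $h^{-1/2}(nh)^{-1}$ times a logarithm, which is negligible only if $nh^2\to\infty$. The Bahadur representation of Shang \& Cheng (2013) covers general likelihoods and also needs $nh^2\to\infty$. Schwarz \& Krivobokova (2016) give exact kernels for periodic splines. For kernel ridge regression, Tuo \& Zou (2024) prove asymptotic normality of the standardized stochastic term whenever $nh\to\infty$, but obtain only the orders of the variance and the worst-case bias. Hou \& Li (2026) obtain pointwise rates under rough designs for a wavelet kernel, and show that equivalence to a Sobolev norm does not suffice for such rates.

The present paper treats the design and the reciprocal of the penalty as two measures that play symmetric roles, and differentiates neither. Theorem~\ref{T1} is a finite-sample comparison of the spline weights with a reference kernel. Theorem~\ref{T2} characterizes the designs and penalties for which Silverman's kernel is the limit. Theorem~\ref{T3} establishes the expansion of Wang et al.\ (2013) without smoothness of the coefficients and over the whole range $nh\to\infty$, and Theorem~\ref{T4} finds the exact order of the stochastic remainder up to the boundary. Theorem~\ref{T5} identifies the minimum of the actual risk over all penalty functions. The energy argument behind Theorem~\ref{T1} is borrowed from proofs of Saint-Venant's principle in elasticity (Toupin, 1965). All proofs are in the Appendix.

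\section{Characterizations of the estimator}

Let $\rho:[0,1]\to(0,\infty]$ be measurable with $1/\rho$ integrable, and suppose that at least $m$ design points are distinct. With $\delta_t$ denoting a unit mass at $t$, put
$$\mu_n=\frac1n\sum_{i=1}^n\sigma^{-2}(t_i)\,\delta_{t_i},\qquad \nu(ds)=\frac{ds}{\rho(s)}\quad(0\le s\le1).$$
We minimize \eqref{obj} over the space $\mathcal H$ of functions with $f^{(m-1)}$ absolutely continuous and finite penalty; thus $f^{(m)}=0$ where $\rho=\infty$. Members of $\mathcal H$ are continued beyond $[0,1]$ as polynomials of degree less than $m$. Under
$$\langle f,g\rangle=\int fg\,d\mu_n+\lambda\int_0^1\rho f^{(m)}g^{(m)}$$
the space $\mathcal H$ has a reproducing kernel $G$, because $(\int|f^{(m)}|)^2\le\nu([0,1])\int\rho(f^{(m)})^2$. The estimator and its mean given the design are
$$\hat f(t)=\frac1n\sum_{i=1}^n\sigma^{-2}(t_i)G(t,t_i)y_i,\qquad \bar f(t)=\int G(t,s)f_0(s)\,d\mu_n(s).$$
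The following is a form of the optimality conditions in Theorem 1 of Wang et al.\ (2013).

\begin{proposition}\label{P1}
Let $\xi$ be a finite signed measure on $[0,1]$ and $u=\int G(\cdot,s)\,d\xi(s)$. There is a function $p$, vanishing outside $[0,1]$, such that, as measures on the line,
\begin{equation}\label{sys}
\lambda u^{(m)}=p\,\nu,\qquad(-1)^mp^{(m)}=\xi-u\,\mu_n .
\end{equation}
Moreover, $\int u^2d\mu_n+\lambda^{-1}\int p^2d\nu=\int u\,d\xi$.
\end{proposition}

We compare $G$ with a reference kernel $J$ built from measures $\mu_0(ds)=ds/r_0$ and $\nu_0(ds)=ds/\rho_0$ on an interval $\Omega$, where $r_0$ and $\rho_0$ take values in $[1/\kappa,\kappa]$. Two choices are allowed. In the first, $\Omega=[0,1]$, the functions $r_0$ and $\rho_0$ are measurable, and $J$ is defined as $G$ was, with $(\mu_0,\nu_0)$ in place of $(\mu_n,\nu)$. In the second, $\Omega=\mathbb R$, $r_0$ and $\rho_0$ are constants, and $J$ is Silverman's kernel
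\begin{equation}\label{silv}
J(t,s)=\frac{r_0}{h_0}L\Big(\frac{s-t}{h_0}\Big),\qquad h_0=h(r_0\rho_0)^{1/(2m)},\qquad L(x)=\frac1{2\pi}\int\frac{e^{ivx}}{1+v^{2m}}\,dv .
\end{equation}
Write $L_0=\int L^2$.

Given $t\in[0,1]$, divide $\Omega$ into consecutive cells $I_j$ with lengths between $h$ and $2h$, numbered so that $t\in I_0$. Let $W_k=\bigcup_{|j|\le k}I_j$ and
$$d_j=h^{-1}\sup_{I\subset I_j}\big\{|\mu_n(I)-\mu_0(I)|+|\nu(I)-\nu_0(I)|\big\},$$
where the supremum is over intervals, and $d_j=0$ if there is no cell $I_j$. For $R\in\{0,1,\ldots,\infty\}$ define
$$M_R=\sup_{k\le R}\frac1{2k+1}\sum_{|j|\le k}d_j,\qquad \Delta_R=\sum_{|j|\le R}\frac{d_j}{(1+|j|)^3}.$$
Since $d_j\le(2|j|+1)M_R$, the ratio $\Delta_R/M_R$ is bounded by an absolute constant.

\begin{theorem}\label{T1}
There are positive constants $c_0$, $c$ and $C$, depending only on $m$ and $\kappa$, such that $M_R\le c_0$ implies
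\begin{align}
h\,|G(t,s)-J(t,s)|&\le C(\Delta_R+e^{-cR})\,e^{-c|s-t|/h}\qquad(s\in W_R),\label{near}\\
h\int_{[0,1]\setminus W_R}G(t,s)^2\,d\mu_n(s)&\le Ce^{-cR}.\label{far}
\end{align}
\end{theorem}

Nothing is assumed about the design or the penalty outside $W_R$. Inside it, a small fraction of the cells may be empty, and $\rho$ need not be bounded above or below.

\section{Asymptotic properties of the estimator}

From now on $n\to\infty$ and $h\to0$. We first determine exactly when \eqref{silv} is the equivalent kernel. In the next theorem the design is deterministic, and it, $\sigma$ and $\rho$ may change arbitrarily with $n$.

\begin{theorem}\label{T2}
Fix $t\in(0,1)$ and positive constants $r_0,\rho_0$, and let $J$ be given by \eqref{silv}. The following are equivalent:
\begin{enumerate}
\item[(a)] $h(G-J)(t+hx,t+hy)\to0$ uniformly for $(x,y)$ in compact sets;
\item[(b)] $h^{-1}\mu_n(t+hB)\to|B|/r_0$ and $h^{-1}\nu(t+hB)\to|B|/\rho_0$ for every bounded interval $B$.
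\end{enumerate}
When they hold, $nh\var\hat f(t+hx)\to V=L_0r_0^{1-1/(2m)}\rho_0^{-1/(2m)}$ uniformly for $x$ in compact sets, and $(nh)^{1/2}\{\hat f(t)-\bar f(t)\}\to N(0,V)$ in distribution.
\end{theorem}

\begin{remark}
If $\sigma$ is bounded, each design point adds at least a constant multiple of $(nh)^{-1}$ to $h^{-1}\mu_n$, so (b) forces $nh\to\infty$. The range of bandwidths below therefore cannot be enlarged. Condition (b) also shows that a rapidly oscillating penalty acts through its harmonic mean, as in one-dimensional homogenization. For $m=1$, \eqref{sys} describes a Krein string, and Theorem~\ref{T2} is close to the classical continuity theory for strings (Kasahara, 1975; Kotani, 2013).
\end{remark}

To obtain the bias, fix $\rho$, $\sigma$, $q$, $f_0$ and $t\in(0,1)$, and write $r=\sigma^2/q$.

\begin{assumption}\label{A1}
The point $t$ is a Lebesgue point of $1/\rho$ and of $1/r$, both of which are finite and positive at $t$, and $\inf\sigma>0$.
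\end{assumption}

\begin{assumption}\label{A2}
Either (i) the $t_i$ are independent with density $q$ and independent of the errors, and $e_n=(nh)^{-1/2}\to0$; or (ii) the $t_i$ are deterministic, $\sigma^{-2}$ has bounded variation near $t$, and $e_n=D_n/h\to0$.
\end{assumption}

\begin{assumption}\label{A3}
The function $f_0$ is bounded. Near $t$, $f_0^{(m-1)}$ is absolutely continuous and $f_0^{(m)}=z/\rho$, where $z^{(m-1)}$ is absolutely continuous and $t$ is a Lebesgue point of $z^{(m)}$.
\end{assumption}

Assumptions \ref{A1} and \ref{A3} hold at every interior point under the smoothness conditions of Wang et al.\ (2013). The Lebesgue point requirements hold at almost every $t$ by integrability alone. For random or equally spaced designs, $e_n\to0$ means just $nh\to\infty$.

Take $r_0=r(t)$ and $\rho_0=\rho(t)$ in \eqref{silv}, cells of length $h$ with $I_0$ centred at $t$, and $R=\lceil(\log h)^2\rceil$. Define
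$$\eta_n=\sum_{|j|\le R}\frac1{(1+|j|)^3h}\int_{I_j}\Big\{\Big|\frac1r-\frac1{r(t)}\Big|+\Big|\frac1\rho-\frac1{\rho(t)}\Big|+\big|z^{(m)}-z^{(m)}(t)\big|\Big\}.$$
Then $\eta_n\to0$. If the three functions are H\"older continuous of order $\alpha\le1$ at $t$, then $\eta_n=O(h^\alpha)$.

\begin{theorem}\label{T3}
Under Assumptions \ref{A1}--\ref{A3},
\begin{align*}
\hat f(t)=f_0(t)&+(-1)^{m-1}\lambda\,r(t)\,z^{(m)}(t)+\frac1n\sum_{i=1}^n\frac{J(t,t_i)}{\sigma(t_i)}\,\epsilon_i\\
&+O_p\big[(e_n+\eta_n+h)\{\lambda+(nh)^{-1/2}\}\big].
\end{align*}
\end{theorem}

\begin{corollary}\label{C1}
If in addition $nh^{4m+1}=O(1)$, then
$$(nh)^{1/2}\big\{\hat f(t)-f_0(t)-(-1)^{m-1}\lambda r(t)z^{(m)}(t)\big\}\to N\big\{0,\,L_0r(t)^{1-1/(2m)}\rho(t)^{-1/(2m)}\big\}$$
in distribution.
\end{corollary}

The terms $\eta_n$ and $h$ are the cost of using the explicit kernel \eqref{silv}. With the reference kernel on $[0,1]$ they disappear, and boundary points and discontinuities of the coefficients are covered too.

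\begin{theorem}\label{T4}
Let $q$, $\sigma$ and $\rho$ be measurable and bounded away from zero and infinity, let $f_0^{(m-1)}$ be Lipschitz, and let Assumption \ref{A2}(i) hold. Let $J$ be the reference kernel on $[0,1]$ with $r_0=r$ and $\rho_0=\rho$. For any $t\in[0,1]$, possibly depending on $n$,
$$\hat f(t)=\int_0^1J(t,s)\frac{f_0(s)}{r(s)}\,ds+\frac1n\sum_{i=1}^n\frac{J(t,t_i)}{\sigma(t_i)}\,\epsilon_i+O_p\big\{(nh)^{-1}+h^m(nh)^{-1/2}\big\}.$$
If $\tau_n$ is the standard deviation of the remainder given the design, then both $nh\tau_n$ and $(nh\tau_n)^{-1}$ are $O_p(1)$.
\end{theorem}

\begin{remark}
There is also a uniform bound. Let $\varphi=\hat f-\bar f$, let $\psi(t)$ be the kernel average of the errors in Theorem~\ref{T4}, and let $\|\cdot\|$ be the supremum norm. Identity \eqref{res} below gives $\varphi(t)-\psi(t)=-\int G(t,s)\psi(s)\,d(\mu_n-\mu_0)(s)$. By \eqref{parts} and \eqref{decay},
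$$\|\varphi-\psi\|\le C\,(\max_jd_j)\,(\|\psi\|+h\|\psi'\|)\qquad\text{whenever }\max_jd_j\le c_0 .$$
In the setting of Eggermont \& LaRiccia (2006), $\rho\equiv1$, the fit is unweighted, the errors have a moment of order $k>2$, and $(n^{-1}\log n)^{1-2/k}\le h\le1/2$. Their Theorem 2 states that the last factor is almost surely $O[\{\log n/(nh)\}^{1/2}]$, and Bernstein's inequality gives the same order for $\max_jd_j$. Hence $\|\varphi-\psi\|=O\{\log n/(nh)\}$ almost surely. For bandwidths of polynomial order this removes the factor $h^{-1/2}$ from their Theorem 1.
\end{remark}

\section{Optimal selection of $\rho$}

Only the product $\lambda\rho$ matters, so in this section $\lambda=n^{-2m/(4m+1)}$ and $\rho$ may depend on $n$, the design and $f_0$. For a continuous positive weight $w$, consider the risk given the design,
$$\mathcal R_n(\rho)=E\int(\hat f-f_0)^2w\,d\mu_n .$$
The choice $w=1$ is the loss used in \eqref{obj}, and $w=r$ gives the integrated squared error discretized at the design points. Corollary~\ref{C1} suggests minimizing, over $z=\rho f_0^{(m)}$,
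$$\Pi(z)=\int_0^1w\bigg[r\,(z^{(m)})^2+L_0\Big\{\frac{f_0^{(m)}}{rz}\Big\}^{1/(2m)}\bigg].$$
The ratio is read as $0$ where $f_0^{(m)}=0$, and as $+\infty$ where $z=0\ne f_0^{(m)}$.

For $w=r$ this is the functional of Wang et al.\ (2013). Its infimum can be zero, and their Theorem 3 obtains a minimizer by imposing a lower bound on $\rho$ and a bound on the initial values of $z$. It does not relate that minimum to the risk, which is subject to boundary bias (Rice \& Rosenblatt, 1983). We show that the side conditions dictated by the risk are instead those of
$$\mathcal Z=\big\{z\in W_2^m:\ z^{(k)}(0)=z^{(k)}(1)=0\ (k<m),\ \ zf_0^{(m)}\ge0\big\},$$
where $W_2^m$ is the Sobolev space on $[0,1]$.

\begin{assumption}\label{A4}
The functions $q$ and $\sigma$ are continuous and positive, and $D_n=o(n^{-2/(4m+1)})$.
\end{assumption}

\begin{assumption}\label{A5}
The derivative $f_0^{(m)}$ is continuous, and either $f_0\in W_2^{2m}$ or $f_0^{(m)}$ changes sign finitely often.
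\end{assumption}

\begin{assumption}\label{A6}
Either $w$ is constant or the zero set of $f_0^{(m)}$ has measure zero.
\end{assumption}

The condition on $D_n$ holds for equally spaced designs, and almost surely for random ones. In the first case of Assumption~\ref{A5} put $z_1(t)=\{t(1-t)\}^mf_0^{(m)}(t)$. In the second put $z_1(t)=\pm\{t(1-t)\}^m\prod_k(t-x_k)$, with the sign and the distinct points $x_k\in(0,1)$ chosen so that $z_1f_0^{(m)}\ge0$.

\begin{theorem}\label{T5}
Under Assumptions \ref{A4}--\ref{A6}, $\Pi$ has a unique minimizer $z^*$ in $\mathcal Z$, and
$$\lim_{n\to\infty}n^{4m/(4m+1)}\inf_\rho\mathcal R_n(\rho)=\Pi(z^*)<\infty,$$
where the infimum is over all $\rho$ with $1/\rho$ integrable. If $\gamma_n\downarrow0$ slowly enough, the limit is attained by $\rho_n=\max\{(z^*+\gamma_nz_1)/f_0^{(m)},\lambda\}$, with $\rho_n=\infty$ where $f_0^{(m)}=0$.
\end{theorem}

\begin{remark}
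The limiting penalty $z^*/f_0^{(m)}$ vanishes at any endpoint where $f_0^{(m)}\ne0$. That relaxing the penalty at the boundary restores the rate $n^{-4m/(4m+1)}$ is due to Oehlert (1992). Theorem~\ref{T5} adds the best constant and a lower bound against all penalties, however irregular. It is an oracle result, and we make no claim about penalties chosen from the responses.
\end{remark}

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\section*{Appendix}

Below, $c$ and $C$ are positive constants that may change from line to line.

\begin{proof}[Proof of Proposition \ref{P1}]
We have $\langle u,f\rangle=\int f\,d\xi$ for all $f\in\mathcal H$. In particular, $\xi-u\mu_n$ annihilates polynomials of degree less than $m$. Hence
$$p(x)=\int_{s>x}\frac{(s-x)^{m-1}}{(m-1)!}\,d(\xi-u\mu_n)(s)$$
vanishes outside $[0,1]$, and it satisfies the second equation in \eqref{sys}. By Taylor's formula, $\int pf^{(m)}=\int f\,d(\xi-u\mu_n)=\lambda\int\rho u^{(m)}f^{(m)}$. Taking $f^{(m)}=\zeta/\rho$ with $\zeta$ bounded gives the first equation, and $f=u$ gives the last assertion.
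\end{proof}

\paragraph{Three elementary facts.}
Derivatives of order $m$ are treated as measures, and lower derivatives are taken right-continuous. Put $\|u\|_I=\max_{k<m}\sup_I|u^{(k)}|+|u^{(m)}|(I)$. If $1\le|I|\le2$ and a measure $\mu$ gives mass at least $1/K$ to each of $2m$ equal parts of $I$, then
\begin{equation}\label{interp}
\|u\|_I\le C_{m,K}\Big\{\Big(\int_Iu^2d\mu\Big)^{1/2}+|u^{(m)}|(I)\Big\}.
\end{equation}
Indeed, every second part contains a point where $u^2\le K\int_Iu^2d\mu$. Also, $u$ differs from a polynomial of degree less than $m$ by a function whose derivatives of order less than $m$ are bounded by $C|u^{(m)}|(I)$. Interpolation at the $m$ separated points bounds the polynomial.

Next, if $F$ has total variation $\mathrm{TV}_I(F)$ on $I$ and $\xi$ is a signed measure, integration by parts gives
\begin{equation}\label{parts}
\Big|\int_IF\,d\xi\Big|\le\Big\{\sup_I|F|+\mathrm{TV}_I(F)\Big\}\sup_{I'\subset I}|\xi(I')|,
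\end{equation}
the last supremum being over intervals. Finally, if $u^{(m-1)}$ is absolutely continuous, the bracket $[u,v]=\sum_{k=0}^{m-1}(-1)^ku^{(m-1-k)}v^{(k)}$ satisfies
\begin{equation}\label{br}
d[u,v]=u^{(m)}v+(-1)^{m-1}uv^{(m)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Change variables to $x=(s-t)/h$, divide the four measures by $h$, multiply $G$ and $J$ by $h$, and multiply $p$ by $h^{1-m}$. This reduces the problem to $\lambda=h=1$ and $t=0$. Write $\mu$ for the rescaled $\mu_n$. Cells are taken open on the left and closed on the right, except that a left endpoint of $\Omega$ belongs to its cell. For $g=G(0,\cdot)$, Proposition~\ref{P1} gives $g^{(m)}=p\nu$ and $(-1)^mp^{(m)}=\delta_0-g\mu$. Let
$$\mathcal E(I)=\int_Ig^2d\mu+\int_Ip^2d\nu,\qquad N_j=\|g\|_{I_j}+\|p\|_{I_j}.$$

\emph{Step 1: good cells.} By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
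|g^{(m)}|(I)+|p^{(m)}|(I)\le\{\mu(I)+\nu(I)\}^{1/2}\mathcal E(I)^{1/2}+1\{0\in I\}.
\end{equation}
Call $I_j$ good if $d_j\le1/(4m\kappa)$. Each of its $2m$ parts then has $\mu$-mass and $\nu$-mass between $1/(4m\kappa)$ and $4m\kappa$. Applying \eqref{interp} to $(g,\mu)$ and to $(p,\nu)$ gives, on a good cell,
\begin{equation}\label{good}
N_j\le C\big[\mathcal E(I_j)^{1/2}+1\{j=0\}\big].
\end{equation}
Take $c_0=1/(80m\kappa)$. For $k\le R$, at most $(2k+1)/20$ cells of $W_k$ are bad, and $(\mu+\nu)(W_k)\le C(k+1)$. In particular $I_0$ is good. Thus $\mathcal E(\mathbb R)=g(0)\le C\{\mathcal E(\mathbb R)^{1/2}+1\}$, so $\mathcal E(\mathbb R)\le C$ and $N_0\le C$.

\emph{Step 2: decay.} By \eqref{br}, $d[g,p]=g^2\mu+p^2\nu-g(0)\delta_0$, and $[g,p]$ has compact support. For $j\ge1$ let $T_j=\sum_{i\ge j}\mathcal E(I_i)$. Then $-T_{j+1}$ is the value of $[g,p]$ at the right end of $I_j$. If $I_j$ is good, \eqref{good} gives
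$$T_{j+1}\le CN_j^2\le C(T_j-T_{j+1}),$$
so $T_{j+1}\le\theta T_j$ for a constant $\theta<1$. If $I_j$ is bad, still $T_{j+1}\le T_j$. At most $3k/20$ of $I_1,\ldots,I_k$ are bad, so $T_{k+1}\le Ce^{-ck}$ for $k\le R$. The left side is treated in the same way, which proves \eqref{far}.

For $1\le k\le R$ there is a good cell $I_i$ with $k/2<i\le k$, and $N_i\le Ce^{-ck}$. By \eqref{cs}, the total masses of $|g^{(m)}|$ and $|p^{(m)}|$ on $I_i\cup\cdots\cup I_k$ are at most $Ck^{1/2}e^{-ck}$. Taylor expansion from $I_i$ costs at most a further factor $Ck^{m-1}$. Therefore
\begin{equation}\label{decay}
N_k\le Ce^{-c|k|}\qquad(|k|\le R).
\end{equation}

\emph{Step 3: comparison.} Let $x\in I_l$ with $|l|\le R$, and let $g_0=J(x,\cdot)$. It has a companion $p_0$ with $g_0^{(m)}=p_0\nu_0$ and $(-1)^mp_0^{(m)}=\delta_x-g_0\mu_0$, and
\begin{equation}\label{decay0}
\|g_0\|_{I_j}+\|p_0\|_{I_j}\le Ce^{-c|j-l|}\qquad\text{for all }j .
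\end{equation}
For $\Omega=[0,1]$ this follows from Steps 1 and 2, which did not use the discreteness of $\mu$. For $\Omega=\mathbb R$ it holds because $L$ is, on each half-line, a linear combination of decaying exponentials. Integrating $d\{[g,p_0]-[g_0,p]\}$ over $W_R$ with the help of \eqref{br} gives
\begin{equation}\label{res}
G(0,x)-J(0,x)=\int_{W_R}pp_0\,d(\nu-\nu_0)-\int_{W_R}gg_0\,d(\mu-\mu_0)+B .
\end{equation}
Here $B$ consists of brackets at the ends of $W_R$. They vanish at an end of $\Omega$, and otherwise are at most $Ce^{-cR}$ in size by \eqref{decay} and \eqref{decay0}. By \eqref{parts}, the integrals are bounded by
$$C\sum_{|j|\le R}d_je^{-c|j|-c|j-l|}\le C\Delta_Re^{-c|l|/2}.$$
Since $e^{-cR}\le e^{-cR/2}e^{-c|l|/2}$, this proves \eqref{near}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that (b) holds. By monotonicity, the convergence is uniform over subintervals of a compact set. Hence $M_R\to0$ for each fixed $R$, uniformly over centres $t+hx$ with $x$ bounded. Apply Theorem~\ref{T1} and then let $R\to\infty$. This gives (a) and
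$$nh\var\hat f(t+hx)=h\int G(t+hx,s)^2d\mu_n(s)\to L_0r_0h/h_0=V .$$
The contribution of the $i$th observation to $nh\var\hat f(t)$ is at most $hG(t,t_i)^2\mu_n(\{t_i\})$. This is $o(1)$ uniformly in $W_R$ and at most $Ce^{-cR}$ outside it. So the largest contribution tends to zero, and Lindeberg's condition holds.

Now suppose that (a) holds, and rescale as in the previous proof. For $\phi\in C_c^\infty(\mathbb R)$ put
$$\xi=\phi/r_0+(-1)^m\rho_0\phi^{(2m)},\qquad u_n=\int G(\cdot,y)\xi(y)\,dy,$$
and let $p_n$ be given by Proposition~\ref{P1}. By (a), $u_n\to\int J(\cdot,y)\xi(y)dy=\phi$ locally uniformly. Also
$$\int u_n^2d\mu+\int p_n^2d\nu=\int u_n\xi=O(1).$$
Choosing $\phi=1$ on a given compact set shows that the measures $\mu$ are locally bounded. For each nondegenerate bounded interval $B$ we have $\liminf\nu(B)>0$. Otherwise $\int_B|u_n^{(m)}|\le C\nu(B)^{1/2}\to0$ along a subsequence, forcing $\phi^{(m)}=0$ on $B$ for every $\phi$.

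Pass to a subsequence along which $\mu\to\mu_\infty$ vaguely, and fix $\phi$. By \eqref{interp} with the measure $\nu$, $\|p_n\|_I$ is bounded on each bounded interval. By Helly's theorem a further subsequence converges to some $p$ with $(-1)^mp^{(m)}=\xi-\phi\mu_\infty$. For every test function $\zeta$,
\begin{equation}\label{weak}
\int\zeta p_n\,d\nu=\int\zeta u_n^{(m)}\to\int\zeta\phi^{(m)}.
\end{equation}
On either half-line beyond the support of $\phi$, $|p_n^{(m)}|$ tends to zero on compact sets, so $p$ is a polynomial and $p_n\to p$ locally uniformly. If this polynomial were nonzero, a nonnegative $\zeta$ supported where it has no zero would contradict \eqref{weak} and the lower bound on $\nu$. Thus $p$ has compact support, and $\int p^{(m)}=0$ gives $\int\phi\,d\mu_\infty=\int\phi/r_0$.

As $\phi$ was arbitrary, $\mu_\infty=\mu_0$. It follows that $p=\rho_0\phi^{(m)}$, and that $p_n\to p$ locally uniformly because $\mu_0$ has no atoms. Choosing $\phi^{(m)}=1$ on the support of a nonnegative $\zeta$ in \eqref{weak} gives $\int\zeta\,d\nu\to\int\zeta/\rho_0$. Every subsequence has a further subsequence with these limits, so (b) holds.
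\end{proof}

\begin{lemma}\label{L1}
Suppose that the $t_i$ are independent with density $q$, that $\inf\sigma>0$, and that $\int_{W_k}1/r\le C(2k+1)h$ for $k\le R$. Let $d_j'=h^{-1}\sup_{I\subset I_j}|\mu_n(I)-\int_I1/r|$ and $Z_k=\sum_{|j|\le k}d_j'$. Then
$$\sup_{k\le R}Z_k/(2k+1)=O_p\{(nh)^{-1/2}\}.$$
\end{lemma}

\begin{proof}
Symmetrization and Doob's inequality, applied to the ordered design points, give $E(d_j')^2\le Cn^{-1}h^{-2}\int_{I_j}1/r$. By the Cauchy--Schwarz inequality, $EZ_k\le C(2k+1)(nh)^{-1/2}$. Replacing $t_i$ by $t_i'$ changes $Z_k$ by at most $(nh)^{-1}\{(\sigma^{-2}1_{W_k})(t_i)+(\sigma^{-2}1_{W_k})(t_i')\}$. The Efron--Stein inequality therefore gives $\var Z_k\le C(2k+1)/(nh)$. Sum $\var Z_k/(2k+1)^2$ over $k=0$, the powers of two below $R$, and $k=R$ if $R$ is finite. The sum is at most $C/(nh)$, and monotonicity of $Z_k$ accounts for the remaining $k$.
\end{proof}

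\begin{proof}[Proof of Theorem \ref{T3} and Corollary \ref{C1}]
We have $Rh\to0$, and $e^{-cR}$ is smaller than every power of $h$. Combine the Lebesgue point property with Lemma~\ref{L1} in case (i), or with \eqref{parts} in case (ii). This gives $M_R=o_p(1)$ and $\Delta_R=O_p(e_n+\eta_n)$. We work on the event $M_R\le c_0$.

Given the design, replacing $G$ by $J$ in $\hat f(t)-\bar f(t)$ makes an error with variance $n^{-1}\int(G-J)^2d\mu_n$. The total mass of $\mu_n$ is bounded, so \eqref{near}, \eqref{far} and the decay of $L$ bound this variance by $C(nh)^{-1}(\Delta_R+h)^2$.

For the bias let $g=G(t,\cdot)$, with companion $p$ from Proposition~\ref{P1}. On $W_R$ we have $f_0^{(m)}p=zp/\rho=\lambda zg^{(m)}$. Hence \eqref{br} gives
$$d\{[f_0,p]-\lambda[g,z]\}=f_0g\,\mu_n-f_0(t)\delta_t-(-1)^{m-1}\lambda gz^{(m)}.$$
Integrate over $W_R$. The boundary terms are smaller than every power of $h$ by \eqref{decay}. So is the integral of $f_0g$ with respect to $\mu_n$ outside $W_R$, by \eqref{far} and the Cauchy--Schwarz inequality. Thus
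$$\bar f(t)-f_0(t)=(-1)^{m-1}\lambda\int_{W_R}gz^{(m)}+O(\lambda h).$$
By \eqref{decay}, replacing $z^{(m)}$ by $z^{(m)}(t)$ changes the integral by $O(\eta_n)$. By \eqref{near} and $\int L=1$, we have $\int_{W_R}g=r(t)+O(\Delta_R+h)$. This proves the theorem.

The corollary follows from this expansion of $\bar f(t)$ and Theorem~\ref{T2}. In case (i), condition on the design and argue along subsequences on which $M_R\to0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Take $R=\infty$. Here $\nu=\nu_0$, so Lemma~\ref{L1} shows that $M_\infty$ and $\Delta_\infty$ are $O_p\{(nh)^{-1/2}\}$. Write $G$ and $J$ for $G(t,\cdot)$ and $J(t,\cdot)$. Then \eqref{near} gives $\tau_n^2=n^{-1}\int(G-J)^2d\mu_n=O_p\{(nh)^{-2}\}$.

Let $P$ be the Taylor polynomial of $f_0$ at $t$ of degree $m-1$. Both kernels reproduce $P$, so
$$\bar f(t)-\int Jf_0\,d\mu_0=\int(f_0-P)(G-J)\,d\mu_n+\int(f_0-P)J\,d(\mu_n-\mu_0).$$
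By \eqref{near}, \eqref{parts} and \eqref{decay0}, this is $O_p(h^m\Delta_\infty)$.

For the lower bound, reproduction of constants gives
$$U_n=(nh)^{1/2}\int J\,d(\mu_n-\mu_0)=-(nh)^{1/2}\int(G-J)\,d\mu_n .$$
The variable $U_n$ is a sum of independent centred terms of size $O\{(nh)^{-1/2}\}$, with variance $h(\int J^2\sigma^{-2}d\mu_0-1)$. This variance is bounded away from zero for large $n$, since $\int J\,d\mu_0=1$ and $J$ decays exponentially on the scale $h$. So $U_n$ divided by its standard deviation is asymptotically standard normal. Split the last integral at $W_K$, and use the Cauchy--Schwarz inequality inside and \eqref{near} outside. On the event $M_\infty\le c_0$ this gives, for every $K\ge1$,
$$|U_n|\le CK^{1/2}nh\tau_n+Ce^{-cK}(nh)^{1/2}\Delta_\infty .$$
Taking $K$ large shows that $(nh\tau_n)^{-1}=O_p(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Now $(nh)^{-1}=\lambda^2$. Assumption~\ref{A4} gives
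\begin{equation}\label{des}
\sup_{|I|\le2h^2}\Big|\mu_n(I)-\int_I1/r\Big|=o(h^2),
\end{equation}
the supremum being over subintervals of $[0,1]$. Hence the first half of condition (b) of Theorem~\ref{T2} holds at every $t\in(0,1)$, with $r_0=r(t)$. By construction $z_1\in\mathcal Z$ and $|f_0^{(m)}|\,d^m\le C|z_1|$, where $d(t)$ is the distance from $t$ to the finite set formed by $0$, $1$ and any points $x_k$. In particular $\Pi(z_1)<\infty$.

A minimizing sequence for $\Pi$ is bounded in $W_2^m$, so a subsequence converges weakly and uniformly to a point of $\mathcal Z$. Weak lower semicontinuity and Fatou's lemma show that this point is a minimizer. It is unique because the first term of $\Pi$ is strictly convex on $\mathcal Z$ and the second is convex.

\emph{Step 1: the variance.} With $b=\bar f-f_0$,
$$\lambda^{-2}\mathcal R_n=\int(b/\lambda)^2w\,d\mu_n+V_n(w),\qquad V_n(w)=\int_{\mathbb R}v_n(t)\,dt,$$
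where $v_n(t)=\int_{|s-t|\le h/2}w(s)\int G(s,x)^2d\mu_n(x)\,d\mu_n(s)$. Wherever (b) holds, Theorem~\ref{T2} gives
\begin{equation}\label{vlim}
v_n(t)\to w(t)L_0\{r(t)\rho_0\}^{-1/(2m)}.
\end{equation}
Also $V_n(1)=h\operatorname{tr}(A^2)$, where $A_{ij}=G(t_i,t_j)/\{n\sigma(t_i)\sigma(t_j)\}$. Since
$$\sum_{i,j}c_ic_jG(t_i,t_j)=\sup_{f\in\mathcal H}\Big\{2\sum_ic_if(t_i)-\langle f,f\rangle\Big\},$$
the eigenvalues of $A$, and hence $V_n(1)$, do not increase when $\rho$ increases.

\emph{Step 2: the lower bound.} Consider any penalties with $\mathcal R_n=O(\lambda^2)$ along a subsequence. Proposition~\ref{P1}, with $\xi=f_0\mu_n$, gives functions $z_n$ vanishing outside $[0,1]$ such that
$$\bar f^{(m)}=z_n\nu,\qquad z_n^{(m)}=(-1)^{m-1}(b/\lambda)\mu_n .$$
Since $\int(b/\lambda)^2d\mu_n$ is bounded, $|z_n^{(m)}|(I)\le C\mu_n(I)^{1/2}$. By \eqref{des} and the Arzel\`a--Ascoli argument, a further subsequence converges uniformly to a function $z$ vanishing outside $[0,1]$. Test $z_n^{(m)}$ against continuous functions and apply the Cauchy--Schwarz inequality. This shows that $z^{(m)}\in L_2(\mathbb R)$, so $z$ satisfies the boundary conditions of $\mathcal Z$, and that
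\begin{equation}\label{blow}
\liminf\int(b/\lambda)^2w\,d\mu_n\ge\int wr\,(z^{(m)})^2
\end{equation}
for every continuous $w\ge0$.

We next recover $\nu$ from $z$. Divide $[0,1]$ into intervals with lengths between $\ell=h^{5/4}$ and $2\ell$. By \eqref{des}, each contains a design point at which $|b|\le C\lambda\ell^{-1/2}$. Choose such points $s_1<s_2<\cdots$ from every second interval. Let $B_i\ge0$ be the B-spline of order $m$ with knots $s_i,\ldots,s_{i+m}$, normalized so that $\sum_iB_i=1$ in the interior. The average $\int B_ib^{(m)}/\int B_i$ equals $m!$ times the divided difference of $b$ at these knots (de Boor, 2001). It is therefore $O(\lambda\ell^{-m-1/2})=O(h^{3m/4-5/8})=o(1)$.

Divide $[0,1]$ also into blocks $Q$ with lengths between $h^{9/8}$ and $2h^{9/8}$. Let $\chi^-$ be the sum of the $B_i$ supported in $Q$, and $\chi^+$ the sum of those whose support meets $Q$. Fix $t\in(0,1)$. Uniformly over blocks within $O(h)$ of $t$, we have $\chi^-\le1_Q\le\chi^+$ and $\int\chi^\pm=\{1+o(1)\}|Q|$, so
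$$\int\chi^\pm z_n\,d\nu=\int\chi^\pm\bar f^{(m)}=\{f_0^{(m)}(t)+o(1)\}|Q| .$$
If $z(t)f_0^{(m)}(t)>0$, it follows that $\nu(Q)/|Q|\to f_0^{(m)}(t)/z(t)$. Then (b) holds at $t$ with $\rho_0=z(t)/f_0^{(m)}(t)$. On the set $N$ where $f_0^{(m)}\ne0$ and $zf_0^{(m)}\le0$, the relation for $\chi^-$ gives $\nu(Q)/|Q|\to\infty$.

For fixed $K$, increase $\rho$ on each block by a constant factor so that $\nu(Q)$ becomes $\min\{\nu(Q),K|Q|\}$. The new penalties satisfy (b) on $N\cap(0,1)$ with $\rho_0=1/K$. Monotonicity, \eqref{vlim} and Fatou's lemma give $\liminf V_n(1)\ge L_0\int_N(K/r)^{1/(2m)}$. Since $K$ is arbitrary, $N$ has measure zero, and $z\in\mathcal Z$ by continuity. Now \eqref{blow}, \eqref{vlim} and Fatou's lemma, applied to the original penalties, give
\begin{equation}\label{low}
\liminf\lambda^{-2}\mathcal R_n\ge\Pi(z)
\end{equation}
along the subsequence, simultaneously for all continuous $w\ge0$. As $\Pi(z)\ge\Pi(z^*)$, the lower bound follows.

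\emph{Step 3: the upper bound for $w=1$.} Fix $\gamma>0$ and put $z=z^*+\gamma z_1$, where any member of $\mathcal Z$ could serve as $z^*$ in this step. Let $a=f_0^{(m)}/z$, with $a=0$ where $f_0^{(m)}=0$. Then $0\le a\le Cd^{-m}$. Take $1/\rho_n=\min(a,1/\lambda)$.

To bound the variance we may, by monotonicity, replace $1/\rho_n$ by $1/\rho_n+\varepsilon$ with $0<\varepsilon<1$. Condition (b) then holds with $1/\rho_0=a(t)+\varepsilon$ at every Lebesgue point of $a$ with $d(t)>0$. For $s\in[0,1]$ let $I\subset[0,1]$ be an interval of length $\ell_s=h\max\{d(s)^{1/2},h\}$ that starts at $s$ and leads away from the nearest zero of $d$. On $I$ we have $\ell_s^{2m}\le C\lambda\rho_n$. By \eqref{des} and a rescaling of \eqref{interp},
$$f(s)^2\le C\ell_s^{-1}\Big\{\int_If^2d\mu_n+\ell_s^{2m}\int_I(f^{(m)})^2\Big\}\le C\ell_s^{-1}\langle f,f\rangle\qquad(f\in\mathcal H).$$
Hence $\int G(s,\cdot)^2d\mu_n\le G(s,s)\le C/\ell_s$. Using \eqref{des} again, $v_n(t)\le Cd(t)^{-1/2}$, and $v_n$ vanishes outside $[-h,1+h]$. Apply dominated convergence with \eqref{vlim}, and let $\varepsilon\to0$. This gives
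$$\limsup V_n(1)\le L_0\int(a/r)^{1/(2m)}.$$

For the bias, return to $1/\rho_n=\min(a,1/\lambda)$. Then $f_0\in\mathcal H$, and
$$\langle b,b\rangle=-\lambda\int\rho_nf_0^{(m)}b^{(m)}=-\lambda\int(z+e)b^{(m)},\qquad e=(\lambda f_0^{(m)}-z)1\{a>1/\lambda\},$$
where we used that $b^{(m)}=0$ on $\{a=0\}$. Since $|e|\le\lambda|f_0^{(m)}|1\{a>1/\lambda\}$, we have $\int e^2=o(\lambda^2)$. Since $\rho_n\ge\lambda$, we have $\lambda^2\int(b^{(m)})^2\le\langle b,b\rangle$. Integrating the term in $z$ by parts therefore gives
$$\langle b,b\rangle\le\lambda\Big\{\int r\,(z^{(m)})^2\Big\}^{1/2}\Big(\int b^2/r\Big)^{1/2}+o(\lambda)\langle b,b\rangle^{1/2}.$$
Apply \eqref{interp}, \eqref{parts} and \eqref{des} on intervals with lengths between $h^2$ and $2h^2$, and sum. As $h^{4m}=\lambda^2$,
$$\Big|\int b^2/r-\int b^2d\mu_n\Big|\le o(1)\Big\{\int b^2d\mu_n+\lambda^2\int(b^{(m)})^2\Big\}=o(1)\langle b,b\rangle .$$
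Thus $\int b^2/r\le\{1+o(1)\}\langle b,b\rangle$, and
$$\int b^2d\mu_n\le\langle b,b\rangle\le\lambda^2\Big\{\int r\,(z^{(m)})^2+o(1)\Big\}.$$
We have shown that $\limsup\lambda^{-2}\mathcal R_n(\rho_n)\le\Pi(z)$ for constant $w$.

\emph{Step 4: general $w$.} If $w$ is not constant, then $f_0^{(m)}\ne0$ almost everywhere. Apply Step 2 to the penalties of Step 3, and let $\tilde z$ be any subsequential limit obtained there. At almost every $t$, (b) holds both with $\rho_0=1/a(t)$ and with $\rho_0=\tilde z(t)/f_0^{(m)}(t)$, so $\tilde z=z$. Both $\mathcal R_n$ and $\Pi$ are linear in the weight. Subtract \eqref{low} for the weight $\max w-w$ from the bound of Step 3 for the constant weight $\max w$. This gives $\limsup\lambda^{-2}\mathcal R_n(\rho_n)\le\Pi(z)$ for $w$ itself.

Finally, $|z^*+\gamma z_1|\ge|z^*|$ wherever $f_0^{(m)}\ne0$, so $\Pi(z^*+\gamma z_1)\le\Pi(z^*)+O(\gamma)$. Letting $\gamma=\gamma_n\downarrow0$ slowly enough completes the proof.
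\end{proof}

\end{document}
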